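# Stable zeros of a chaotic field and their dependence on the initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck has proposed that coupling constants are fixed by the stable zeros of the interaction energy of coupled Tchebyscheff maps. The nontrivial zeros have been known only numerically. We treat one of his six theories, the $2A^-$ field, on the infinite lattice, without noise and for arbitrarily long times. The initial values are independent and uniform on $[-\delta,\delta]$. For small $\delta$ we prove that two stable zeros exist. The first lies between $0.166$ and $0.325$, an interval containing the value $0.1758$ that was used to predict the tensor glueball mass. The second, reported at $0.675$, lies at
$$a^*=\tfrac23+(\ln 1/\delta)^{-1/2+o(1)} .$$
It is therefore not a constant of the dynamics. Its position is set by pinned domain walls, which keep a permanent record of the initial state. On a whole interval of couplings, even the sign of the long-time interaction energy depends on $\delta$.

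## 1 Introduction

The standard model does not explain its own parameters. A dynamical principle that selects them would be an attractive alternative to anthropic reasoning. Beck [1,2] proposed such a principle. The couplings are moduli fields, driven by the interaction energy $W(a)$ of a lattice of Tchebyscheff maps with coupling $a$. They come to rest where $W$ changes from positive to negative. Simulations gave a list of these stable zeros, several of them close to measured couplings.

One inference from this list, a Higgs mass of 154 GeV, has since been excluded [3]. That inference involved an assignment of particles to a zero, and an assignment can be revised. Two more basic questions remain. Do the zeros survive in the limit of infinite time? And are their positions determined by the equation of motion?

The closest earlier work is by Dettmann [4]. He determined the linear stability of synchronized states, for which $W\ge0$. He also observed frozen domains numerically and argued that averages can depend on the initial distribution. He considered this likely for the $2A^-$ field near $a=0.3$ and $a=0.7$. Groote and Beck [5] developed a weak-coupling perturbation theory for the one-site density. Yan and Beck [6] extended the numerical study of the zeros to shifted Tchebyscheff maps. We know of no earlier proof that any of the reported sign changes exists at long times.

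Here we prove that the $2A^-$ field has two stable zeros when it is started from small random fluctuations. We also determine how the upper zero moves with the size of these fluctuations. The arguments are analytic, and every numerical inequality can be checked by elementary arithmetic. We do not derive any standard model parameter, and the other five theories are not covered.

Section 2 defines the model. In section 3 we construct an energy that decreases in time. Section 4 describes how ordered domains form, and section 5 shows that they can be permanent. The main theorem is stated and proved in section 6. Section 7 discusses its meaning for the selection of couplings.

## 2 The $2A^-$ field and its interaction energy

With $T_2(x)=2x^2-1$, the dynamics is
$$\Phi^i_{n+1}=(1-a)T_2(\Phi^i_n)-\frac a2\left[T_2(\Phi^{i-1}_n)+T_2(\Phi^{i+1}_n)\right],\qquad i\in\mathbb Z. \tag{1}$$
The $\Phi_0^i$ are independent and uniform on $[-\delta,\delta]$, where $0<\delta\le1$. The simulations in [4,6] use $\delta=1$. Brackets denote the expectation over initial values. We put
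$$\Gamma_n=\langle\Phi^0_n\Phi^1_n\rangle,\qquad W_M(a,\delta)=\frac1{2M}\sum_{n=1}^M\Gamma_n . \tag{2}$$
By the law of large numbers, $W_M$ is the infinite-volume limit of the space-time average used in [1]. Our statements will hold for all sufficiently large $M$, so we need not assume that $W_M$ converges.

The function $W_M$ is a polynomial in $a$ and $\delta$. By a *stable zero* we mean a value of $a$ where it changes from positive to negative. This is a strict local minimum of the moduli potential $V(\alpha)=-2m^2\int_0^\alpha W_M\,da$.

Let $b=|2a-1|$, let $\tau$ be the sign of $2a-1$, and put $\Psi=\tau\Phi$. Then (1) becomes
$$\Psi_{n+1}=b+2K\Psi_n^2,\qquad (Kf)^i=\tau\left[(1-a)f^i-\tfrac a2(f^{i-1}+f^{i+1})\right]. \tag{3}$$
The operator $K$ satisfies $K1=-b$. It is symmetric on translation invariant random fields, and it increases neither their mean square norm nor their supremum norm.

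Give the space-time point $(i,n)$ the *parity* $\sigma(i,n)=\tau^n(-1)^i$. For either sign of $\tau$,
$$\Psi^i_{n+1}=b+(1-b)S_+-(1+b)S_- . \tag{4}$$
Here $S_+$ is the mean of $\Psi^2$ over those of the points $(i-1,n),(i,n),(i+1,n)$ that have the parity of $(i,n+1)$, and $S_-$ is the mean over the others.

Two solutions will be important. One is the homogeneous fixed point $\varphi>0$, given by $\varphi=b(1-2\varphi^2)$. The other is a zigzag state, of the kind familiar from [7]. It equals $\psi_+$ on one parity class and $\psi_-<\psi_+$ on the other. By (4),
$$\psi_++\psi_-=\frac12,\qquad \Gamma_*:=\psi_+\psi_-=\frac{1-3b}{8b}. \tag{5}$$

From now on $b\le0.35$ unless stated otherwise. Define
$$g(\rho)=b+(1-b)\rho^2,\qquad h=\frac b{1-b},\qquad l=b-(1+b)h^2=\frac{b(1-3b)}{(1-b)^2}.$$
Then $[l,h]\subset(-0.042,\,0.539)$.

**Lemma 1.** *If $\delta\le h$, then $l\le\Psi_n^i\le h$ for all $i$ and all $n\ge1$. For every $\delta\le1$ and $\epsilon>0$, the probability that $\Psi^0_n\notin[l-\epsilon,h+\epsilon]$ decays exponentially in $n$, uniformly in $b$.*

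*Proof.* Suppose that the three inputs in (4) have modulus at most $\rho\le1$. Then
$$b-(1+b)\rho^2\le\Psi^i_{n+1}\le g(\rho),\qquad |\Psi^i_{n+1}|\le g(\rho). \tag{6}$$
Since $g(h)=h$, the first claim follows.

The fixed point $1$ of $g$ is repelling, and $h$ attracts $[0,1)$. Hence $g^{n-1}(1-e^{-\kappa n})\to h$ if $\kappa>0$ is small. The value $\Psi_n^0$ depends on $2n+1$ initial values. The probability that one of them exceeds $1-e^{-\kappa n}$ in modulus is at most $(2n+1)e^{-\kappa n}$. Now use (6). ∎

For $0<b<1/3$ we have $l>0$, and so $\liminf_M W_M\ge l^2/2>0$. A negative interaction energy at long times thus requires $a<1/3$ or $a>2/3$.

## 3 A decreasing energy functional

Networks with symmetric couplings and a monotone local map have a Lyapunov function [8]. For (3) the corresponding expression is
$$H_n=\left\langle\tfrac23(\Psi_n^3+\Psi_{n+1}^3)-b(\Psi_n^2+\Psi_{n+1}^2)-2\Psi_n^2\,K\Psi_{n+1}^2\right\rangle ,$$
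where superscripts are powers and the site index is suppressed. The argument of [8] does not apply directly. A negative correlation needs field values of both signs, and on such a range $\Psi\mapsto\Psi^2$ is not monotone. We repair this by adding a kinetic term:
$$E_n=H_n+\tfrac19\langle D_n^2\rangle,\qquad D_n=\Psi_{n+2}-\Psi_n .$$

**Lemma 2.** *If $\delta\le h$, then $E_n$ is nonincreasing for $n\ge1$. For every $\delta\le1$ we have $\sum_n\langle D_n^2\rangle<\infty$.*

*Proof.* Write $x=\Psi_n$ and $v=\Psi_{n+2}$. The symmetry of $K$ and (3) give
$$H_{n+1}-H_n=\left\langle\tfrac23(v^3-x^3)-(v^2-x^2)v\right\rangle=-\tfrac13\langle D_n^2(v+2x)\rangle .$$
Moreover $D_{n+1}=2K[(v+x)D_n]$. Therefore
$$E_{n+1}-E_n\le-\tfrac13\left\langle D_n^2\left[v+2x+\tfrac13-\tfrac43(v+x)^2\right]\right\rangle .$$
The square bracket is concave in $(x,v)$. It exceeds $0.19$ at the four corners of $[-0.042,0.539]^2$, and hence on the whole square.

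By Lemma 1, $E_{n+1}-E_n\le-0.06\langle D_n^2\rangle$ up to a summable error. The error is absent if $\delta\le h$ and $n\ge1$. Since $E_n$ is bounded, both claims follow. ∎

In particular, $\Phi^i_{n+2}-\Phi^i_n\to0$ almost surely throughout $0.325\le a\le0.675$. This includes the usual choice $\delta=1$.

## 4 Growing domains from small fluctuations

In this section $1/3\le b\le0.35$, and $\delta$ is small. We put $L=\ln(1/\delta)$. The letters $c,C$ denote positive constants independent of $a$ and $\delta$.

Call an interval of sites *$(p,q)$-ordered* at a given time if $\Psi\ge p\ge0$ on one parity class (the high sites) and $|\Psi|\le q$ on the other (the low sites). By (4) and Lemma 1, the interval without its end points is $(p',q')$-ordered one step later, with the same high parity, where
$$p'=b+(1-b)p^2-(1+b)q^2,\qquad q'=\max\{b+(1-b)q^2-(1+b)p^2,\ |l|\}. \tag{7}$$

Take $(p,q)=(\varphi+\alpha,\varphi-\alpha)$ with $0<\alpha\le0.03$. After one step both distances from $\varphi$ are at least $4\varphi\alpha-2b\alpha^2$. This is at least $1.1\alpha$, because $4\varphi>1.122$. After $O(\ln1/\alpha)$ steps the shrinking interval is therefore $(\varphi+0.03,\varphi-0.03)$-ordered.

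Now iterate (7) from this last pair. The map preserves the order "$p$ larger, $q$ smaller", so $p$ increases and $q$ decreases, with $p\le h$ and $q\ge|l|$. The limit has $q=|l|$. Otherwise it would be a zigzag state with $pq>0$, contrary to (5). For $b=1/3$ the limit is $(1/2,0)$.

By continuity, there are a fixed number of iterations and an $\eta_0>0$ such that the resulting pair satisfies
$$q\le0.045\ \text{ if } b=0.35,\qquad p\ge0.4995,\ \ q\le0.011\ \text{ if } 0\le b-\tfrac13\le\eta_0 . \tag{8}$$
We restrict $b$ to these values. An interval ordered with this pair will be called *well ordered*. It stays well ordered if one site is removed from each end at every step.

In such a region the field approaches the zigzag state. Let $u_\pm$ be the largest deviations from $\psi_\pm$ on the high and low sites. High values, including $\psi_+$, lie in $[0,h]$. Low values, including $\psi_-$, have modulus at most $0.045$. Hence (4) gives
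$$u_+'\le0.7u_++0.122u_-,\qquad u_-'\le1.46u_++0.06u_- . \tag{9}$$
Thus $\max(u_+,u_-/2)$ is multiplied by at most $0.95$ in each step. After $N=\lceil20\ln L\rceil$ steps it is $O(1/L)$.

It remains to produce ordered intervals from random data. The sequence of linear growth, Gaussian approximation and comparison is known from the Allen–Cahn equation [9,10]. We need a quantitative lattice version.

**Lemma 3.** *There is a time $n_1\le CL$ at which the interval $|i|\le N+20$ is well ordered, except with probability at most $C(\ln L)^{3/2}L^{-1/2}$. With probability at least $c$, this interval and its translate by $d=\lceil\sqrt L\rceil$ are both well ordered at time $n_1$, with opposite high parities.*

*Proof.* **Linear stage.** Write $(\Psi^i_0)^2=\delta^2(\frac13+\xi_i)$. The $\xi_i$ are independent, have mean zero and satisfy $|\xi_i|\le2/3$. Define
$$\varphi_1=b(1-\tfrac23\delta^2),\quad \varphi_{n+1}=b(1-2\varphi_n^2),\qquad \gamma_1=2\delta^2,\quad \gamma_{n+1}=4\varphi_n\gamma_n .$$
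Then $b(1-2b^2)\le\varphi_n\le b$, so $1.03\le4\varphi_n\le1.4$. Also $|\varphi_n-\varphi|\le2^{-n}$, since $4b^2<1/2$.

The field $\zeta_n=(\Psi_n-\varphi_n)/\gamma_n$ obeys
$$\zeta_1=K\xi,\qquad \zeta_{n+1}=K\zeta_n+\frac{\gamma_n}{2\varphi_n}K\zeta_n^2 .$$
Let $n_0$ be the last time with $\gamma_n\le L^{-2}$. Then $cL\le n_0\le CL$ and $\gamma_{n_0}\ge cL^{-2}$. Since $\gamma_n$ grows geometrically, induction gives $\|\zeta_n\|_\infty\le1$ and $\|\zeta_n-K^n\xi\|_\infty\le70\gamma_n$ for $n\le n_0$. Consequently
$$\sigma(i,n_0)\,(\Psi^i_{n_0}-\varphi)=\gamma_{n_0}\left[A_i+O(L^{-2})\right],\qquad A_i=\sum_j\pi_{n_0}(i-j)(-1)^j\xi_j . \tag{10}$$
Here $\pi_n$ is the $n$-step distribution of a random walk that moves to each neighbour with probability $a/2$ and otherwise stays put.

**Statistics of $A$.** The Fourier transform of $\pi_n$ is $(1-a+a\cos k)^n$. Fourier inversion and Parseval's identity give, for $\pi=\pi_{n_0}$,
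$$\max_j\pi(j)\le CL^{-1/2},\qquad cL^{-1/2}\le\|\pi\|_2^2\le CL^{-1/2},\qquad \sum_j[\pi(j+1)-\pi(j)]^2\le CL^{-3/2}.$$

The characteristic function of $\xi_i$ is a Fresnel integral. Its modulus is less than one away from the origin, has a quadratic maximum there, and is $O(|k|^{-1/2})$ at infinity. It is therefore at most $(1+\kappa k^2)^{-1/4}$ for some $\kappa>0$. The weights $\theta_j=\pi(j)/\|\pi\|_2$ satisfy $\theta_j^2\le CL^{-1/2}\le1/8$. By concavity of the logarithm,
$$\prod_j(1+\kappa\theta_j^2k^2)^{-1/4}\le(1+\kappa k^2/8)^{-2}.$$
The right side is integrable, so $A_0$ has a density bounded by $CL^{1/4}$.

Let $R=C_1\ln L$, with $C_1$ chosen below. By Hoeffding's inequality, all increments in $|i|\le R$ satisfy
$$|A_{i+1}-A_i|\le C\sqrt{\ln L}\,L^{-3/4},$$
except with probability $O(1/L)$. By the density bound,
$$|A_0|\ge(1+CR\sqrt{\ln L})L^{-3/4},$$
except with probability $O((\ln L)^{3/2}L^{-1/2})$. Outside these two exceptional events, $A_i$ has constant sign on $|i|\le R$, and $|A_i|\ge L^{-3/4}$ there.

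**Ordering.** By (10) this interval is then $(\varphi+L^{-3},\varphi-L^{-3})$-ordered. Its high parity is the sign of $A_0$. After $C\ln L$ further steps, with $C$ independent of $C_1$, what remains of it is well ordered. Choosing $C_1$ large proves the first claim.

By the Lindeberg theorem, the normalized pair $(A_0,A_d)$ is asymptotically Gaussian. By the local limit theorem for the walk, its correlation coefficient is
$$\pi_{2n_0}(d)/\pi_{2n_0}(0)=e^{-d^2/(4an_0)}+o(1)\le1-c .$$
So $A_0$ and $A_d$ have opposite signs with probability bounded below. The exceptional events around $0$ and $d$ have probability $o(1)$, and the second claim follows. ∎

## 5 Pinning of domain walls

So far an ordered interval has lost one site at each end per step. Near $a=2/3$ we now show that this loss stops. Such pinning is well known in weakly coupled bistable lattices [11,12]. Our coupling is strong, so we construct an explicit barrier.

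Put $X=2\Psi$, and write site indices as subscripts in this section. At $a=2/3$ the dynamics is
$$X_i'=\tfrac13\left(2+X_i^2-X_{i-1}^2-X_{i+1}^2\right). \tag{11}$$
Let $\beta_0=0$, and define $\beta_j$ by the table below. Its last column is
$$\Delta_j=(1-\beta_j)(2-\beta_j)-\beta_{j-1}^2-\beta_{j+1}^2 .$$

| $j$ | $\beta_j$ | $\beta_j^2$ (exact) | $10^6\Delta_j$ (rounded) |
|---|---|---|---|
| 1 | 0.994 | 0.988036 | $-48$ |
| 2 | 0.078 | 0.006084 | $+1531$ |
| 3 | 0.8846 | 0.78251716 | $-42$ |
| 4 | 0.35025 | 0.1226750625 | $+7$ |
| 5 | 0.53796 | 0.2894009616 | $-6$ |
| 6 | 0.74354 | 0.5528517316 | $+12$ |
| 7 | 0.18116 | 0.0328189456 | $-14$ |
| 8 | 0.96773 | 0.9365013529 | $+8$ |
| 9 | 0.022 | 0.000484 | $-18$ |
| 10, 12, … | 0.999 | 0.998001 | $+33$ |
| 11, 13, … | 0.022 | 0.000484 | $-61518$ |

Consider an interval with an odd number of sites, at least 19. Label each site by its position $j=1,2,\dots$ counted from the nearer end. We call the interval a *pinned domain* if $X\ge\beta_j$ at even labels and $|X|\le\beta_j$ at odd labels.

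**Lemma 4.** *After decreasing $\eta_0$, the following holds for $0\le a-2/3\le\eta_0/2$. Suppose that $|X|\le1.01$ on an interval and on the two adjacent sites.*

*(a) If the interval is a pinned domain, it is still one at the next step.*

*(b) At the next step, no two neighbouring sites of the interval both have $X<1/4$.*

*Proof.* First let $a=2/3$. At an even label, (11) gives $X'\ge\beta_j+\Delta_j/3>\beta_j$. At an odd label it gives $X'\le\beta_j+\Delta_j/3<\beta_j$. For $j=1$ this uses only that the square of the outside value is nonnegative. Also
$$X'\ge\tfrac13(2-2\cdot1.01^2)>-0.014 ,$$
which exceeds $-\beta_j$ for every odd $j$. This proves (a). For (b),
$$X_i'+X_{i+1}'=\tfrac13\left(4-X_{i-1}^2-X_{i+2}^2\right)>0.65 .$$
Only finitely many different inequalities occur, and all are strict. They therefore persist for $a$ near $2/3$. ∎

We also take $\eta_0$ so small that $2h\le1.005$ in this range.

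## 6 The stable zeros

**Theorem.** *There are positive constants $c,C,\eta,\delta_0$ with the following properties. Let $0<\delta<\delta_0$ and $L=\ln(1/\delta)$. For all sufficiently large $M$:*

*(i) $W_M(0.166,\delta)>0.1$, whereas $W_M(0.325,\delta)<-0.003$ and $W_M(0.675,\delta)<-0.003$. In particular, there is a stable zero between $0.166$ and $0.325$.*

*(ii) There is a stable zero in $[\frac23,\frac23+\eta]$, and every zero $a^*$ in this interval satisfies*
$$\frac c{\sqrt L}\le a^*-\frac23\le\frac{C(\ln L)^{3/2}}{\sqrt L}. \tag{12}$$
*Within the interval, $W_M$ is positive to the left of the range (12) and negative to its right.*

*(iii) For full-width initial data, $W_M(a,1)>0$ on all of $[\frac23,\frac23+\eta]$.*

### 6.1 The lower zero: the positive side

At $a=0.166$ we have $b=0.668$, outside the range of the lemmas. We use the synchronized two-cycle of [4]. The map $\psi\mapsto b(1-2\psi^2)$ has a cycle $\chi_1,\chi_2$ with
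$$\chi_1+\chi_2=\frac1{2b},\qquad \chi_1\chi_2=\frac{1-2b^2}{4b^2}.$$
Two steps of (3), linearized along this cycle, give $16\chi_1\chi_2K^2$. The supremum norm of this operator is at most $4/b^2-8<0.97$. Hence the cycle attracts a neighbourhood of itself in that norm.

By Fatou's theorem, an attracting cycle of a quadratic polynomial attracts the critical point, which here is $0$. For small $\delta$ the whole lattice therefore converges to the cycle, and
$$W_M\to\frac{\chi_1^2+\chi_2^2}4=\frac14\left(1-\frac1{4b^2}\right)>0.109 .$$

### 6.2 The couplings $0.325$ and $0.675$: negative interaction energy

Both couplings have $b=0.35$. We show that low energy forces a negative correlation.

Let $x,w$ be the values of $\Psi_n$ at sites $0,1$. Of the values of $\Psi_{n+1}$ at these sites, let $z$ be the one with the parity of $x$, and let $y$ be the other. Reflection in the bond exchanges $(x,y,z,w)$ with $(w,z,y,x)$. Translation and reflection invariance give
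$$H_n=\langle e(x,y)\rangle+\tfrac{1-b}2\langle(x^2-z^2)^2\rangle, \tag{13}$$
where
$$e(x,y)=\tfrac23(x^3+y^3)-b(x^2+y^2)+(1+b)x^2y^2-\tfrac{1-b}2(x^4+y^4).$$

Let $e_*=e(\psi_+,\psi_-)$. By Lemma 3 and (9), at time $n_1+N$ the field on $|i|\le20$ is within $O(1/L)$ of a zigzag state, with probability tending to one as $\delta\to0$. Lemma 2 then gives
$$H_n\le E_n\le e_*+\epsilon(\delta)\quad\text{for all } n\ge n_1+N, \tag{14}$$
where $\epsilon(\delta)\to0$ as $\delta\to0$.

**Reduction to $\langle xy\rangle$.** In the rest of this subsection $o(1)$ refers to $n\to\infty$ at fixed $\delta$. By reflection invariance and the Cauchy–Schwarz inequality,
$$\tfrac12(\Gamma_n+\Gamma_{n+1})=\langle xy\rangle+\tfrac12\langle(y-w)(z-x)\rangle\le\langle xy\rangle+\tfrac12\langle(z-x)^2\rangle .$$
By Lemma 2 we may replace $x$ in the last term by its value two steps later, at a cost $o(1)$. The difference is then $2K$ applied to a field whose one-site law is that of $x^2-z^2$. Hence
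$$\tfrac12(\Gamma_n+\Gamma_{n+1})\le\langle xy\rangle+2\langle(x^2-z^2)^2\rangle+o(1). \tag{15}$$

**Two identities.** Put
$$t=x+y-\tfrac12,\qquad r=xy+\tfrac1{56}-\tfrac12t+\tfrac{13}{14}t^2 .$$
Expressing $e$ through $x+y$ and $xy$ and completing the square, we get
$$e-e_*=\tfrac7{10}r^2-\tfrac1{28}t^2+\tfrac23t^3-\tfrac{13}{14}t^4 . \tag{16}$$
Averaging (3) gives $\langle y\rangle=b-2b\langle x^2\rangle$ and $\langle x\rangle=b-2b\langle y^2\rangle+o(1)$. The sum of these relations is equivalent to
$$\langle xy\rangle=-\tfrac1{56}+\tfrac{17}{14}\langle t\rangle+\tfrac12\langle t^2\rangle+o(1).$$
Eliminating $\langle t\rangle$ by means of the definition of $r$ gives
$$\langle xy\rangle=-\tfrac1{56}+\left\langle1.7r-\tfrac{27}{14}t^2\right\rangle+o(1). \tag{17}$$

**A pointwise bound.** We claim that for $x,y\in[l,h]$,
$$Q:=1.7r-\tfrac{27}{14}t^2-200(e-e_*)\le0.01 . \tag{18}$$
Here $l=-7/169$ and $h=7/13$, so $-0.583<t<0.577$. By (16),
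$$Q=1.7r-140r^2+F(t),\qquad F(t)=\tfrac{73}{14}t^2-\tfrac{400}3t^3+\tfrac{1300}7t^4 .$$
We always have $1.7r-140r^2<0.0052$. For $t\ge-0.02$ there are three cases.

- On $[0.05,0.577]$ the convex function $F(t)/t^2$ is negative at both ends, so $F<0$.
- On $[0,0.05]$ we have $F\le5.22t^2-124t^3<0.002$.
- On $[-0.02,0]$ we have $F\le F(-0.02)<0.004$.

This proves (18) for $t\ge-0.02$.

Now let $s=-t\ge0.02$. The inequality $(x-l)(y-l)\ge0$ implies
$$r\ge r_0:=-0.005+0.54s+0.92s^2>1.7/280 .$$
In this range $1.7r-140r^2$ is decreasing. Substituting $r_0$ and using $F(-s)\le5.22s^2+133.4s^3+185.8s^4$, we obtain
$$Q\le-0.012+1.674s-32.752s^2-5.704s^3+67.304s^4 .$$
For $s\le0.13$ this is at most $-0.012+1.674s-32.3s^2<0.0098$. For $0.13\le s\le0.583$ it is at most $-0.012+1.674s-13s^2<0$. This completes the proof of (18).

**Conclusion.** Combine (13)–(15), (17) and (18), noting that $2\le200\cdot\frac{1-b}2$. The result is
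$$\limsup_{n\to\infty}\tfrac12(\Gamma_n+\Gamma_{n+1})\le-\tfrac1{56}+0.01+200\,\epsilon(\delta).$$
For small $\delta$ the right side is less than $-0.007$. Hence $W_M<-0.003$ for large $M$. Together with section 6.1 this proves (i).

### 6.3 The upper zero: dependence on the initial width

Let $0\le a-2/3\le\eta_0/2$, and let $\delta$ be small. By (8), a well ordered interval from Lemma 3 becomes a pinned domain after at most one site is removed from each end. By Lemmas 1 and 4 it remains one forever.

Its sites with labels $j\ge9$ then satisfy the conditions for (9) at all later times. For any $n\ge n_1+N$, apply (9) to the preceding $N$ steps. Lemma 3 and (5) give
$$\Gamma_n\le\Gamma_*+C(\ln L)^{3/2}L^{-1/2},\qquad \Gamma_*\le-2\left(a-\tfrac23\right). \tag{19}$$

For the opposite bound we use the second part of Lemma 3. With probability at least $c$ there are permanent domains of opposite parity around $0$ and $d$. At every later time the interval $[0,d+1]$ then contains two sites with $X\ge0.999$ at an odd distance.

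Between these sites, the properties $X\ge1/4$ and $X<1/4$ cannot alternate all the way. By Lemma 4(b), some neighbouring pair has $X\ge1/4$ at both sites. The product of $\Psi$ on that bond is at least $1/64$.

On every bond the product is at least $lh\ge-C(a-2/3)$. Summing over the $d+1$ bonds and using translation invariance, we get
$$\Gamma_n\ge cL^{-1/2}-C\left(a-\tfrac23\right),\qquad n>n_1 . \tag{20}$$

The bounds (19) and (20) are uniform in $a$ and hold for all $n\ge CL$. After adjusting the constants they give the asserted signs of $W_M$ for large $M$. A polynomial that passes from positive to negative values has a stable zero in between. This proves (ii) for any fixed $\eta\le\eta_0/2$, provided $\delta_0$ is small enough.

### 6.4 Full-width initial data

Now let $\delta=1$. Fix a large integer $N_0$, and consider the following conditions on the initial values:

- $[-19,-1]$ and $[2,20]$ are pinned domains;
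- $|\Psi^i_0|\le1/2$ for $|i|\le N_0$;
- $|\Psi^i_0|\le1-i^{-2}$ for $|i|>N_0$.

They hold together with a probability $P_0>0$ that does not depend on $a$, because $\sum i^{-2}<\infty$.

Assume that they hold. By (6), the sites of $[-20,21]$ have $|\Psi_n|\le h$ for $n\le N_0-21$. For larger $n$ they satisfy
$$|\Psi_n|\le g^n\left(1-(n+21)^{-2}\right).$$
This tends to $h\le0.5025$, uniformly in $a$. For large $N_0$ the hypothesis $|X|\le1.01$ of Lemma 4 therefore holds at all times.

Both domains are thus permanent. Their central sites $-10$ and $11$ are high and lie at an odd distance. As before, at every time $n\ge1$ one of the 21 bonds between them has product at least $1/64$. By Lemma 1, the negative part of the product on a bond has mean at most $h|l|+o(1)$, uniformly in $a$. Hence
$$\Gamma_n\ge\frac{P_0}{21\cdot64}-h|l|-o(1).$$
Since $l\to0$ as $a\to2/3$, we can choose $\eta\le\eta_0/2$ so that this is bounded below by a positive constant for large $n$. This proves (iii) and completes the proof of the theorem. ∎

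## 7 Fundamental constants?

Take any coupling with $2/3<a<2/3+\eta$. By (iii), its long-time interaction energy is positive for $\delta=1$. By (ii), it is negative for some small width $\delta_a$. Continuity in $\delta$ gives the following consequence.

**Corollary.** *For every $a\in(\frac23,\frac23+\eta)$ and all sufficiently large $M$, there is a $\delta\in(\delta_a,1)$ with $W_M(a,\delta)=0$. The number $\delta_a>0$ does not depend on $M$.*

For this zero, then, the equation of motion and the condition $W=0$ do not select a number. One must also specify the initial distribution, and longer iteration does not remove this need. The reported value $0.675$ is not a zero at all for narrow initial data, by (i). Nor does it describe a state of strongest randomness, since by Lemma 2 the field freezes there.

Several questions remain open. For $\delta=1$ we have proved positivity just beyond $2/3$, but the subsequent sign change is still known only numerically. Our enclosure of the lower zero is wide, and we have not decided whether that zero also moves with $\delta$. The interval in the corollary is small, and we have not tried to optimize it. The electroweak zeros of the $N=3$ theories lie in a turbulent regime that these methods do not reach.

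## 8 Conclusion

We have proved that the $2A^-$ field, started from small independent fluctuations, has two stable zeros that persist for arbitrarily long times on the infinite lattice. Thus a Tchebyscheff field does generate minima of a moduli potential, as proposed in [1].

The upper minimum comes from a balance between the negative correlation of zigzag domains and the positive correlation of pinned walls between them. Its distance from $2/3$ is $(\ln1/\delta)^{-1/2+o(1)}$. Before a stable zero is identified with a constant of nature, its independence of the initial state has to be established separately.
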